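\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\sumstar}{\sideset{}{^{*}}\sum}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\psibar}{\overline{\psi}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\Sing}{{\mathfrak S}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{propositionA}{Proposition A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple critical zeros for almost every modulus]{Simple critical zeros of Dirichlet $L$-functions for almost every modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every individual modulus $q$, with a power saving in the number of exceptions, at least $82.4\%$ of the zeros of the primitive Dirichlet $L$-functions modulo $q$ are simple and on the critical line. On the Generalized Riemann Hypothesis the proportion is at least $7/8-\eps$.
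\end{abstract}

\maketitle

\section{Introduction}

Conrey, Iwaniec and Soundararajan \cite{CIS} showed that at least $56\%$ of the zeros of Dirichlet $L$-functions are simple and critical, on average over the characters and over a smoothly weighted range of moduli. We raise the proportion to $82.4\%$, and we obtain it for almost every modulus separately.

To be precise, let $N(T,\chi)$ count the non-trivial zeros $\rho$ of $L(s,\chi)$ with $|\Im\rho|\le T$, with multiplicity. Let $N_0'(T,\chi)$ count those which are simple and have $\Re\rho=1/2$. Summing over the primitive characters, put
\[
N(T,q)=\sumstar_{\chi (\bmod q)}N(T,\chi),\qquad N_0'(T,q)=\sumstar_{\chi (\bmod q)}N_0'(T,\chi).
\]
Throughout, $Q$ is large, $\LL=\log Q$, and
\begin{equation}\label{range}
Q<q\le 2Q,\qquad q\not\equiv2\ (\mathrm{mod}\ 4),\qquad \LL^2\le T\le\exp(\sqrt{\LL}).
\end{equation}
This includes the heights $\LL^6\le T\le\LL^A$ of \cite{CIS}. In this range $N(T,\chi)\sim T\LL/\pi$.

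\begin{theorem}\label{thm1}
There is an absolute constant $\delta>0$ such that, for each $T$ in \eqref{range},
\begin{equation}\label{main}
N_0'(T,q)\ge 0.824\,N(T,q)
\end{equation}
for all $q\in(Q,2Q]$ with at most $O(Q^{1-\delta})$ exceptions.
\end{theorem}

In particular \eqref{main} holds for almost all primes, and for almost all members of any set of $Q^{1-\delta/2}$ moduli in $(Q,2Q]$. Besides classical results, the proof uses the recent theorem of OpenAI \cite{O}, at present a preprint, that
\begin{equation}\label{quasi}
L(s,\chi)\ne0\quad\text{for }\Re s>7/8\text{ and every Dirichlet character }\chi .
\end{equation}
Any constant less than $1$ in place of $7/8$ would give the same theorem.

We recall what was known. Levinson's method, which is used in \cite{CIS}, was carried past $60\%$ by Sono \cite{So}. Montgomery's pair correlation method \cite{M2} was made unconditional in the paper of Alp\"oge and Furman \cite{AF}, who attribute the argument to Claude; Lamzouri \cite{La} gave another proof. For the family of all $q\le Q$ with smooth weights, the proportion $81.1\%$ is stated in \cite[Remark 7.2]{AF}. For a single prime modulus, Hua and Yang \cite{HY} obtained $67.25\%$. On the Generalized Riemann Hypothesis (GRH), the smooth average over $q$ gives larger numbers, namely $11/12$ in \cite{CLLR} and $93.5\%$ in \cite{CGL}. Those averages leave room for \eqref{main} to fail for a third of the moduli, including all the primes.

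For one modulus, orthogonality of characters determines the pair correlation of the zeros for Fourier support in $(-1,1)$. Theorem \ref{thm1} comes from enlarging this support. We first choose a weight for the zeros. Let
\[
\kappa(z)=c\prod_{j\ge1}\Big(\frac{\sin b_jz}{b_jz}\Big)^2,\qquad b_j=\tfrac18j^{-4/3},
\]
with $c$ chosen so that $\int_\R\kappa=1$. This entire function has exponential type less than $1$, and $\kappa(z)\ll\exp(-|z|^{2/3})$ for $|\Im z|\le1$. Put $T_1=T-\LL^{7/4}$ and
\[
H(z)=\int_{-T_1}^{T_1}\kappa(z-t)\,dt=\int h(y)e^{izy}\,dy .
\]
Then $0\le H\le1$ on $\R$. The function $h$ is real, even, smooth and supported in $[-1,1]$, with
\begin{equation}\label{hfacts}
h(0)\sim\int h^2\sim\frac T\pi,\qquad \int h'^2\ll T^3,\qquad h^{(j)}\ll_j T^{j+1}.
\end{equation}
Moreover, for every $A$,
\begin{equation}\label{tail}
H(z)\ll_A(Q|z|)^{-A}\qquad\text{if }|\Re z|>T,\ |\Im z|\le1 .
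\end{equation}
Write the zeros as $\rho=\frac12+i\gamma$, where $\gamma$ may be complex, and set
\[
Z_\chi(\alpha)=\sum_\rho H(\gamma)Q^{i\alpha\gamma}.
\]
We denote by $\E_q$ the mean over the $\varphi^*(q)$ primitive characters modulo $q$.

\begin{theorem}\label{thm2}
Let $G\ge0$ be smooth and even, with compact support in $(-4/3,4/3)$. There is $\delta>0$, depending on $G$, such that
\begin{equation}\label{pair}
\E_q\int G(\alpha)|Z_\chi(\alpha)|^2d\alpha=\Big(G(0)+\int G(\alpha)\min(|\alpha|,1)\,d\alpha+o(1)\Big)\frac{T\LL}{\pi}
\end{equation}
for each $T$ and all but $O(Q^{1-\delta})$ moduli $q$ in \eqref{range}.
\end{theorem}

Let us deduce Theorem \ref{thm1}. By \eqref{pair} and Proposition A of the Appendix,
\begin{equation}\label{functional}
\frac{N_0'(T,q)}{N(T,q)}\ge2-\int F^2-\iint F(u)F(v)\min(|u-v|,1)\,du\,dv+o(1)
\end{equation}
outside the exceptional set, for any smooth $F\ge0$ with compact support in $(-2/3,2/3)$ and $\int F=1$. The function $F_0(u)=\frac9{32}(3-\frac94u^2)$ on $[-2/3,2/3]$ has integral $1$, and
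\begin{gather*}
\int F_0^2=\frac{243}{320},\qquad \iint F_0(u)F_0(v)|u-v|\,du\,dv=\frac{59}{140},\\
\iint F_0(u)F_0(v)\max(|u-v|-1,0)\,du\,dv=\frac{1107}{229376}.
\end{gather*}
So $F_0$ gives the constant $0.82402\ldots$ in \eqref{functional}. A smooth $F$ close enough to $F_0$ in $L^2$ yields \eqref{main}.

On GRH we can do better, by adapting the method of Conrey, Ghosh and Gonek \cite{CGG} (see also \cite{BHB}). Their mollifier for $\zeta'(s)$ has length exponent $1/2$ and gives $19/27$. For almost every modulus this exponent can be doubled.

\begin{theorem}\label{thm3}
Assume GRH for Dirichlet $L$-functions. Let $1/2\le\vartheta<1$ and $\eps>0$. For each $T$ in \eqref{range},
\[
N_0'(T,q)\ge\Big(1-\frac1{(1+\vartheta)^3}-\eps\Big)N(T,q)
\]
for all $q\in(Q,2Q]$ with at most $O(Q^{2\vartheta-1+\eps})$ exceptions. In particular the proportion is at least $7/8-\eps$ for all but $O(Q^{1-\delta})$ moduli, where $\delta=\delta(\eps)>0$.
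\end{theorem}

A proof of GRH was announced by Alp\"oge \cite{Al} in November 2026. We have not examined it, so we keep GRH as a hypothesis in Theorem \ref{thm3}. Theorems \ref{thm1} and \ref{thm2} do not use it.

\begin{remark}
The expected proportion is $100\%$, which we do not reach. Nor do we reach, for individual moduli, the support $(-2,2)$ of the averaged result \cite{CLLR}. The limit $4/3$ corresponds to the range $q>x^{3/4+\eps}$ in which Friedlander and Goldston \cite{FG} evaluated, on GRH, the variance of the primes up to $x$ modulo almost all $q$. Like them, we reduce the problem to prime pairs. Our limit is set by the bilinear forms in Section \ref{sec4} with two variables of length $\sqrt x$.
\end{remark}

Theorem \ref{thm2} is proved in Sections \ref{sec2}--\ref{sec5}, and Theorem \ref{thm3} in Sections \ref{sec6}--\ref{sec8}. We write $A\lesssim B$ if $A\ll_\eta Q^\eta B$ for every $\eta>0$. Thus $T\lesssim1$ and $Q/\varphi^*(q)\lesssim1$. A quantity is called negligible if it is $O(Q^{-A})$ for every $A$. The Ramanujan sum is denoted by $c_r(n)$.

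\section{Passing to prime pairs}\label{sec2}

Put $y=\alpha\LL$. The explicit formula \cite[Theorem 5.12]{IK} reads
\begin{equation}\label{explicit}
Z_\chi(\alpha)=\frac1{2\pi}\int H(t)e^{ity}\ell_\chi(t)\,dt-\Pi_\chi(y)-\overline{\Pi_\chi(-y)},
\end{equation}
where
\begin{align*}
\Pi_\chi(y)&=\sum_n\frac{\Lambda(n)\chi(n)}{\sqrt n}h(\log n-y),\\
\ell_\chi(t)&=\log\frac q\pi+\Re\frac{\Gamma'}{\Gamma}\Big(\frac{2-\chi(-1)}4+\frac{it}2\Big)=\LL+O(\log(|t|+2)).
\end{align*}
In particular
\begin{equation}\label{trace}
Z_\chi(0)\sim T\LL/\pi .
\end{equation}
We have $\Pi_\chi(y)=0$ for $y\le-1$, and $\int_{-1}^1|\Pi_\chi|^2\ll T$. By Plancherel's theorem, up to a function of norm $O(\sqrt T\log T)$ in $L^2(dy)$, the right side of \eqref{explicit} equals $\LL h(y)$ for $|y|\le1$, $-\Pi_\chi(y)$ for $y>1$, and $-\overline{\Pi_\chi(-y)}$ for $y<-1$. The first piece produces the term $G(0)$ in \eqref{pair}. It therefore suffices to prove
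\begin{equation}\label{goal}
\E_q\int G(\alpha)|\Pi_\chi(\alpha\LL)|^2d\alpha=\Big(\int_0^\infty G(\alpha)\min(\alpha,1)\,d\alpha+o(1)\Big)\frac{T\LL}\pi .
\end{equation}

For $(mn,q)=1$ we have $\E_q\,\chi(m)\chibar(n)=\Delta_q(m-n)$, where
\begin{equation}\label{Delta}
\varphi^*(q)\Delta_q(k)=\sum_{d\mid(q,k)}\varphi(d)\mu(q/d)=\frac1q\sum_{\substack{q=dl\\(d,l)=1}}\mu(l)\varphi(d)c_d(k).
\end{equation}
The second equality is checked on prime powers $q$, both sides being multiplicative. The first gives
\begin{equation}\label{trivial}
\sum_{0<|k|\le X}|\Delta_q(k)|\lesssim X/Q .
\end{equation}

Expand the square in \eqref{goal}. By \eqref{hfacts} and the prime number theorem, the terms $m=n$ contribute
\begin{equation}\label{diag}
\Big(\int_0^\infty\alpha G(\alpha)\,d\alpha+o(1)\Big)\frac{T\LL}\pi .
\end{equation}
For the other terms put $x=Q^\alpha$ and $W(u)=u^{-1/2}h(\log u)$. Then $W$ is supported in $[1/3,3]$, and $W^{(j)}\lesssim1$ for each $j$. Define
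\[
C_x(k)=\frac1x\sum_n\Lambda(n)\Lambda(n+k)W\Big(\frac nx\Big)W\Big(\frac{n+k}x\Big),\quad w(v)=\int W(u)W(u+v)\,du .
\]
Only $\lesssim1$ prime powers in $[x/3,3x]$ share a factor with $q$. So by \eqref{trivial}, the terms $m\ne n$ of $\E_q|\Pi_\chi(y)|^2$ add up to $\sum_{k\ne0}\Delta_q(k)C_x(k)$, with an error $\lesssim1/Q$. The Hardy--Littlewood prediction for $C_x(k)$ is $\Sing(k)w(k/x)$, where
\[
\Sing(k)=\sum_{r\ge1}\frac{\mu^2(r)}{\varphi(r)^2}c_r(k)=\prod_p\Big(1+\frac{c_p(k)}{(p-1)^2}\Big).
\]
Accordingly we write
\[
\sum_{k\ne0}\Delta_q(k)C_x(k)=M_q(x)+R_q(x),\qquad M_q(x)=\sum_{k\ne0}\Delta_q(k)\Sing(k)w(k/x).
\]
We shall prove that for every $q$
\begin{equation}\label{Mgoal}
\int G(\alpha)M_q(Q^\alpha)\,d\alpha=-\Big(\int_1^\infty(\alpha-1)G(\alpha)\,d\alpha+o(1)\Big)\frac{T\LL}\pi,
\end{equation}
and that for every $\alpha_0<4/3$ there is $\delta>0$ with
\begin{equation}\label{Rgoal}
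\sum_q|R_q(x)|\ll Q^{1-\delta}\qquad\text{uniformly for }0<x\le Q^{\alpha_0}.
\end{equation}
By \eqref{Rgoal}, $\int G(\alpha)|R_q(Q^\alpha)|\,d\alpha\le1$ for all but $O(Q^{1-\delta})$ moduli. With \eqref{diag} and \eqref{Mgoal} this gives \eqref{goal}, and hence Theorem \ref{thm2}.

\section{Summing the singular series}

Both $\Delta_q(k)$ and $\Sing(k)$ are products of local factors. If $p\,\|\,q$, the factor of $\Delta_q(k)$ at $p$ is $1$ for $p\mid k$ and $-1/(p-2)$ otherwise. If $p^j\,\|\,q$ with $j\ge2$, it is $1$ for $p^j\mid k$, it is $-1/(p-1)$ for $p^{j-1}\,\|\,k$, and it is $0$ otherwise. Hence, for $\Re s>1$,
\[
\sum_{k\ge1}\Delta_q(k)\Sing(k)k^{-s}=\zeta(s)\zeta(1+s)q^{-s}B_q(s),
\]
where
\[
B_q(s)=\prod_{p\nmid q}\Big(1-\frac1{p^{1+s}}\Big)\Big(1+\frac{p^{1-s}-1}{(p-1)^2}\Big)\prod_{p\mid q}\Big(1-\frac1{p^{1+s}}\Big)\frac{p(p-p^s)}{(p-1)^2}.
\]
This product converges absolutely for $\Re s>-1/2$. It vanishes at $s=1$, and each factor equals $1$ at $s=0$. On the line $\Re s=1/\LL$, a factor with $p\mid q$ is $1+O(p^{-1}\min(1,|s|\log p))$. On that line we therefore have $B_q(s)=1+O(|s|\LL^{1/2})$.

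The function $w$ is even, and its Fourier transform is $|\widehat W|^2$, where $\widehat W(\beta)=\int W(u)e(-u\beta)\,du$. For $0<\Re s<1$, the functional equation of $\zeta(s)$ gives
\[
\zeta(s)\int_\R w(v)|v|^{s-1}dv=\zeta(1-s)m(s),\qquad m(s)=\int_\R|\widehat W(\beta)|^2|\beta|^{-s}d\beta .
\]
We apply Mellin inversion and move the contour to the left. Since $B_q(1)=0$, no pole is crossed, and
\[
M_q(x)=\frac1{2\pi i}\int_{(1/\LL)}\zeta(1-s)\zeta(1+s)B_q(s)m(s)\Big(\frac xq\Big)^sds .
\]
Here $m(0)=\int h^2\sim T/\pi$. As $\widehat W(\beta)\ll T^2/(1+|\beta|)$, the range $|\beta|\notin[T^{-5},T^5]$ contributes $O(|s|)$ to $m(s)-m(0)$. Thus $m(s)=m(0)(1+O(|s|\log T))$ on the contour. Also $\zeta(1-s)\zeta(1+s)=-s^{-2}(1+O(|s|+|s|^3))$ there.

Put $s=z/\LL$ and $x=Q^\alpha$, and integrate against $G(\alpha)$. The function $\int G(\alpha)e^{\alpha z}d\alpha$ decays rapidly on $\Re z=1$, so the error terms above contribute $o(T\LL)$. What remains is
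\[
-m(0)\LL\int G(\alpha)\,\frac1{2\pi i}\int_{(1)}e^{(\alpha-1)z}\frac{dz}{z^2}\,d\alpha .
\]
The inner integral is $\max(\alpha-1,0)$. This proves \eqref{Mgoal}.

\section{Estimating the prime sum on a small set}\label{sec4}

Let $Q^{1/2}\le x\le Q^2$ and $z=x^{1/3}$. Put $\Lambda_z(n)=\sum_{r\le z}\mu(r)c_r(n)/\varphi(r)$, which is $\lesssim1$ for $1\le n\le3x$, and
\[
S(\theta)=\sum_n\Lambda(n)W(n/x)e(n\theta),\qquad S^\sharp(\theta)=\sum_n\Lambda_z(n)W(n/x)e(n\theta).
\]

\begin{lemma}\label{small}
Let $0<\eps\le1/100$. If $\Theta\subset[0,1]$ has measure at most $x^{-1/2-\eps}$, then
\[
\int_\Theta|S(\theta)-S^\sharp(\theta)|^2d\theta\lesssim x^{1-\eps/4}.
\]
\end{lemma}

The half-plane \eqref{quasi} has already been used in the circle method by Pintz and Alth\"ofer \cite{PA} and by Li and Liu \cite{LL}. The latter obtain a square-root bound for the Goldbach exceptional set from a fourth moment estimate on the minor arcs. Lemma \ref{small} is of comparable strength, and we claim no novelty for its exponent $1/2$. We include a proof of the form that we need.

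Let $N(\sigma,Y,\psi)$ count the zeros of $L(s,\psi)$ with $\Re\rho\ge\sigma$ and $|\Im\rho|\le Y$. We use the density estimates
\begin{align}
\sum_{\psi(\bmod r)}N(\sigma,Y,\psi)&\ll_\eta(rY)^{\frac52(1-\sigma)+\eta},&&\tfrac12\le\sigma\le\tfrac45,\label{d1}\\
\sum_{r\le R}\ \sumstar_{\psi(\bmod r)}N(\sigma,Y,\psi)&\ll_\eta(R^2Y)^{\frac52(1-\sigma)+\eta},&&\tfrac12\le\sigma\le\tfrac45,\label{d2}\\
\sum_{r\le R}\ \sumstar_{\psi(\bmod r)}N(\sigma,Y,\psi)&\ll_\eta(R^2Y)^{2(1-\sigma)+\eta},&&\tfrac45\le\sigma\le1,\label{d3}
\end{align}
valid for $R,Y\ge1$. The first two follow from \cite[Theorems 12.1, 12.2]{M1}, and the third from \cite[Theorem 1]{J}.

\begin{proof}[Proof of Lemma \ref{small}]
Put $K=x^{1/2-\eps}$, $P_0=x^{1/2-\eps/2}$, $P_1=x^{2/5-\eps/2}$ and
\[
P(\theta)=\min_{d\ge1}\,(d+x\|d\theta\|).
\]

\emph{Step 1: dissection.} Suppose that $d+x|d\theta-a|$ and $d'+x|d'\theta-a'|$ are both at most $P_0$. Then $|ad'-a'd|\le2P_0^2/x<1$, so $a/d=a'/d'$. Hence every $\theta$ with $P(\theta)\le P_0$ can be written uniquely as $\theta=b/r+\beta$ with $(b,r)=1$ and $r(1+x|\beta|)\le P_0$. Then $P(\theta)=r(1+x|\beta|)$, and $r$ divides every $d$ with $d+x\|d\theta\|\le P_0$.

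Let $I(\beta)=\sum_nW(n/x)e(n\beta)$, so that $I(\beta)\lesssim x(1+x\|\beta\|)^{-A}$ and
\[
S^\sharp(\theta)=\sum_{r\le z}\frac{\mu(r)}{\varphi(r)}\sum_{\substack{b(\bmod r)\\(b,r)=1}}I\Big(\theta-\frac br\Big).
\]
The fractions here are $x^{-2/3}$-spaced, so at most one term is not negligible. Therefore
\begin{equation}\label{sharp}
S^\sharp(\theta)\lesssim\frac x{P(\theta)},\qquad\text{and}\qquad S^\sharp(\theta)-\frac{\mu(r)}{\varphi(r)}I(\beta)\lesssim x^{2/3}\ \text{ if }P(\theta)\le P_0 .
\end{equation}
The error $x^{2/3}$ contributes $\lesssim x^{5/6}$ to the integral in the lemma.

Divide the points of $\Theta$ with $P(\theta)\le P_0$ into $O(\LL^2)$ classes, according to
\[
R\le r<2R,\qquad Y\le1+x|\beta|<2Y .
\]
In a given class put $P=RY\le P_0$. Let $n_r/x$ be the measure of the part with denominator $r$, so that $\sum_rn_r\le K$. If $P\le P_1$, we call every $r\in[R,2R)$ \emph{heavy}. If $P>P_1$, we call $r$ heavy when $n_r>P^2x^{-1/2}$, and \emph{light} otherwise. In this second case there are at most $x^{1-\eps}P^{-2}$ heavy $r$.

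\emph{Step 2: heavy denominators.} Let $|\beta|\le2Y/x$. Expand $e(bn/r)$ in characters modulo $r$, pass to the inducing primitive characters, and apply the explicit formula. This gives
\[
S\Big(\frac br+\beta\Big)-\frac{\mu(r)}{\varphi(r)}I(\beta)=\frac{-1}{\varphi(r)}\sum_{\psi(\bmod r)}\tau(\psibar)\psi(b)\int W\Big(\frac ux\Big)e(u\beta)\sum_\rho u^{\rho-1}du
\]
with an error $\lesssim1$. Here $\rho$ runs over the non-trivial zeros of $L(s,\psi)$ with $|\Im\rho|\le Yx^\eta$, where $\eta>0$ is as small as we please. The other zeros are negligible by partial integration.

By Plancherel's theorem, the mean square over $\beta\in\R$ of the last integral is
\[
\int W\Big(\frac ux\Big)^2\Big|\sum_\rho u^{\rho-1}\Big|^2du\lesssim\sum_{\rho,\rho'}\frac{x^{\Re(\rho+\rho')-1}}{1+|\Im(\rho-\rho')|^2}\lesssim\sum_\rho x^{2\Re\rho-1}.
\]
We sum over $b$ by orthogonality, and use $|\tau(\psibar)|^2\le f_\psi$, where $f_\psi$ is the conductor. By \eqref{quasi} and the symmetry of the zeros, the heavy part of the class contributes
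\[
\lesssim x^{5/6}+x\max_{\frac12\le\sigma\le\frac78}\mathcal N(\sigma),\qquad \mathcal N(\sigma)=x^{2\sigma-2}\sum_{r\text{ heavy}}\ \sum_{\psi(\bmod r)}\frac{f_\psi}rN(\sigma,Yx^\eta,\psi).
\]
Each primitive character occurs in $\mathcal N(\sigma)$ with total weight $\sum f_\psi/r\ll1$. Up to factors $x^{O(\eta)}$, we have the following bounds.
\begin{itemize}
\item If $\frac45\le\sigma\le\frac78$, then $\mathcal N(\sigma)\ll(P^2/x)^{2(1-\sigma)}\le x^{-\eps/4}$ by \eqref{d3}.
\item If $\sigma\le\frac45$ and $P\le P_1$, then $\mathcal N(\sigma)\ll(P^5/x^2)^{1-\sigma}\le x^{-\eps/2}$ by \eqref{d2}.
\item If $\sigma\le\frac45$ and $P>P_1$, then \eqref{d1} gives
\[
\mathcal N(\sigma)\ll x^{1-\eps}P^{-2}(P^{5/2}/x^2)^{1-\sigma}\le x^{3/5-\eps}P^{-3/2}\le x^{-\eps/4}.
\]
\end{itemize}
So the heavy parts contribute $\lesssim x^{1-\eps/4}$.

\emph{Step 3: reduction to bilinear forms.} Let $\Theta'$ be either the light part of one class, or the part of $\Theta$ where $P(\theta)>P_0$. On $\Theta'$ we have $P(\theta)>P_1$, so $\int_{\Theta'}|S^\sharp|^2\lesssim x^{7/10}$ by \eqref{sharp}. It remains to estimate $\int_{\Theta'}|S|^2$.

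We apply Vaughan's identity \cite[Proposition 13.4]{IK} with both parameters equal to $z$. Consider first the terms with a variable $m\le z$ and a smooth complementary variable. By Poisson summation they are
\[
\lesssim\sum_{m\le z}\frac xm\Big(1+\frac{x\|m\theta\|}m\Big)^{-A}.
\]
This is negligible, because $1+x\|m\theta\|/m\ge P_1/z$. In all other terms both variables are $\gg z$. After dyadic subdivision and Mellin inversion of $W$, we are left with sums
\[
B(\theta)=\sum_{N<n\le2N}b_nA(n\theta),\qquad A(\theta)=\sum_{L<l\le2L}a_le(l\theta),
\]
where $a_l,b_n\lesssim1$, $LN\asymp x$ and $x^{1/3}\ll L\ll x^{1/2}$.

Choose a Schwartz function $\omega\ge0$ with $\omega\ge1$ on $[1,2]$ and $\widehat\omega$ supported in $[-1,1]$. Expand $|B|^2$ as a sum over $n,n'$, apply Cauchy's inequality in this pair, and then use Poisson summation. We get
\begin{align}
\Big(\int_{\Theta'}|B|^2\Big)^2&\lesssim N^2\iint_{\Theta'\times\Theta'}\Big|\sum_n\omega\Big(\frac nN\Big)A(n\theta)\overline{A(n\theta')}\Big|^2d\theta\,d\theta'\notag\\
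&\lesssim N^4\iint_{\Theta'\times\Theta'}\nu(\theta,\theta')^2\,d\theta\,d\theta',\label{cauchy}
\end{align}
where $\nu(\theta,\theta')$ is the number of pairs $1\le l,l'\le2L$ with $\|l\theta-l'\theta'\|\le1/N$.

\emph{Step 4: counting lattice points.} The vectors $(l,l',x(l\theta-l'\theta'-k))$ with integers $l,l',k$ form a lattice of determinant $x$. Let $1\le\lambda_1\le\lambda_2\le\lambda_3$ be its successive minima. The cross product of two independent lattice vectors is non-zero and has the form $(x(a-d\theta),\,x(a'+d\theta'),\,d)$ with integers $a,a',d$. Hence
\[
\lambda_1\lambda_2\gg D=\min_{d\ge1}\,(d+x\|d\theta\|+x\|d\theta'\|).
\]
Since $\nu$ counts lattice vectors of length $O(L)$, and $L^3\gg x$, we obtain
\begin{equation}\label{nu}
\nu(\theta,\theta')\ll\prod_{j=1}^3\Big(1+\frac L{\lambda_j}\Big)\ll\frac{L^3}x+\frac L{\lambda_1}+\frac{L^2}D .
\end{equation}

Fix $\theta\in\Theta'$ and $1\le X\le x^{1/6}$. A non-zero lattice vector of length at most $X$ must have $l'\ne0$, because $P(\theta)>P_1$. Each of the $O(X^2)$ possible pairs $l,l'$ confines $\theta'$ to a set of measure $O(X/x)$. So $\lambda_1\le X$ only for a set of $\theta'$ of measure $O(X^3/x)$. Summing dyadically,
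\begin{equation}\label{lam}
\int_{\Theta'}\lambda_1^{-2}\,d\theta'\ll x^{-5/6}+Kx^{-4/3}\ll x^{-5/6}.
\end{equation}

Next we claim that
\begin{equation}\label{Dint}
x^2\iint_{\Theta'\times\Theta'}D^{-2}\,d\theta\,d\theta'\lesssim x^{-\eps}.
\end{equation}
The pairs with $D>P_0$ contribute at most $K^2/P_0^2=x^{-\eps}$. Pairs with $D\le P_0$ occur only when $\Theta'$ is the light part of a class. By Step 1, the minimizing $d$ is then divisible by both denominators $r,r'$, and $D\ge[r,r']Y$. Now $2n_rn_{r'}\le n_r^2+n_{r'}^2$ and $\sum_{R\le r'<2R}[r,r']^{-2}\lesssim R^{-2}$. So these pairs contribute at most
\[
\frac1{Y^2}\sum_{r,r'\text{ light}}\frac{n_rn_{r'}}{[r,r']^2}\lesssim\frac1{P^2}\sum_{r\text{ light}}n_r^2\le Kx^{-1/2}=x^{-\eps},
\]
as claimed. Inserting \eqref{nu}--\eqref{Dint} in \eqref{cauchy} gives
\[
\Big(\int_{\Theta'}|B|^2\Big)^2\lesssim K^2L^2+Kx^{13/6}L^{-2}+x^{2-\eps}\ll x^{2-\eps}.
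\]
Thus $\int_{\Theta'}|S|^2\lesssim x^{1-\eps/2}$, and the lemma follows.
\end{proof}

\section{Counting the exceptional moduli}\label{sec5}

We now prove \eqref{Rgoal}. By \eqref{trivial} we have $R_q(x)\lesssim x/Q$, so we may assume $x\ge Q^{1/2}$. Choose $0<\eps\le1/100$ with $\alpha_0(\frac32+\eps)\le2-3\eps$. Let $\epsilon_q$ be the sign of $R_q(x)$, and put $t(k)=\sum_q\epsilon_q\Delta_q(k)$. Then
\begin{equation}\label{signs}
\sum_q|R_q(x)|=\sum_{k\ne0}t(k)\big(C_x(k)-\Sing(k)w(k/x)\big).
\end{equation}
The two formulas in \eqref{Delta} give, respectively,
\begin{equation}\label{t}
t(k)\lesssim1\ \text{ for }0<|k|\le4x,\qquad t(k)=\sum_{d\le2Q}t_d\,c_d(k)\ \text{ with }t_d\lesssim Q^{-1}.
\end{equation}

Define $C_x^\sharp(k)$ like $C_x(k)$, with $\Lambda_z$ in place of $\Lambda$. Open the Ramanujan sums and apply Poisson summation in $n$. Distinct fractions are at least $x^{-2/3}$ apart, so their contribution is negligible. What is left is
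\[
w(k/x)\sum_{r\le z}\frac{\mu^2(r)}{\varphi(r)^2}c_r(k).
\]
For $k\ne0$ this differs from $\Sing(k)w(k/x)$ by $\lesssim1/z$. We may therefore replace $\Sing(k)w(k/x)$ by $C_x^\sharp(k)$ in \eqref{signs}, at a cost $\lesssim x^{2/3}\le Q^{8/9}$. The sum becomes
\begin{equation}\label{circle}
\frac1x\int_0^1\big(|S|^2-|S^\sharp|^2\big)U\,d\theta,\qquad U(\theta)=\sum_{k\ne0}t(k)\omega_1\Big(\frac kx\Big)e(-k\theta),
\end{equation}
where $\omega_1$ is a fixed smooth function supported in $[-4,4]$ and equal to $1$ on $[-3,3]$.

The first part of \eqref{t} gives $\int_0^1|U|^2\lesssim x$. The second part, with Poisson summation and the spacing of the Farey fractions of order $2Q$, gives
\[
U(\theta)\lesssim|t(0)|+\frac xQ\sum_{d\le2Q}\ \sum_{\substack{a(\bmod d)\\(a,d)=1}}\Big(1+x\Big\|\theta-\frac ad\Big\|\Big)^{-2}\ll Q .
\]
Let $\Theta$ be the set where $|U|>Q^{1-\eps}$. Its measure is $\lesssim xQ^{2\eps-2}$, hence at most $x^{-1/2-\eps}$ by the choice of $\eps$. Both $|S|^2$ and $|S^\sharp|^2$ have integral $\lesssim x$ over $[0,1]$. So the complement of $\Theta$ contributes $\lesssim Q^{1-\eps}$ to \eqref{circle}. By Cauchy's inequality and Lemma \ref{small}, $\Theta$ contributes $\lesssim Qx^{-\eps/8}\le Q^{1-\eps/16}$. This proves \eqref{Rgoal}, and with it Theorems \ref{thm2} and \ref{thm1}.

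\section{Mollifying $L'(s,\chi)$}\label{sec6}

In Sections \ref{sec6}--\ref{sec8} we assume GRH. We use its standard consequence
\begin{equation}\label{lind}
L(s,\psi)^{\pm1}\ll_\eta(r|s|)^\eta\qquad(\psi\bmod r,\ \ \Re s\ge\tfrac12+\eta),
\end{equation}
where, for the exponent $+1$ and principal $\psi$, the point $s$ stays away from $1$. The first section of the argument follows \cite{CGG}, with the modulus in the role of the height.

Let $\PP$ be real and smooth, with compact support in $(-1,\vartheta)$ and $\PP(0)=1$. Put $X=Q^\vartheta$, $\mu_\PP(k)=\mu(k)\PP(\log k/\LL)$ and
\[
M(s,\chi)=\sum_{k\le X}\mu_\PP(k)\chi(k)k^{-s},\qquad B(s,\chi)=-\LL^{-1}L'(s,\chi)M(s,\chi).
\]
The transform $\widetilde\PP(u)=\int\PP(\alpha)e^{u\alpha}d\alpha$ decays rapidly on vertical lines, and
\begin{equation}\label{Pinv}
\PP(\alpha)=\frac1{2\pi i}\int_{(3)}\widetilde\PP(u)e^{-u\alpha}du .
\end{equation}
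Consider
\[
S_1=\E_q\sum_\rho H(\gamma)B(1-\rho,\chibar),\qquad S_2=\E_q\sum_\rho H(\gamma)|B(\rho,\chi)|^2 .
\]
Since $B$ vanishes at the multiple zeros, Cauchy's inequality and \eqref{tail} give
\begin{equation}\label{CS}
|S_1|^2\le S_2\,\big(\E_qN_0'(T,\chi)+o(1)\big).
\end{equation}

Put $\HH(s)=\int h(y)e^{(s-1/2)y}dy$, so that $\HH(\rho)=H(\gamma)$ and $\HH(1-s)=\HH(s)$. Let $\Phi$ be entire and of polynomial growth in vertical strips. The residue theorem and the functional equation give
\begin{multline}\label{res}
\sum_\rho\HH(\rho)\Phi(\rho)=\frac1{2\pi}\int H(t)\Phi(\tfrac12+it)\ell_\chi(t)\,dt\\
+\frac1{2\pi i}\int_{(2)}\HH(s)\Big(\frac{L'}L(s,\chi)\Phi(s)+\frac{L'}L(s,\chibar)\Phi(1-s)\Big)ds .
\end{multline}
For $A_0=B$, $A_1=\LL^{-1}BL'/L$ and $A_2=\LL^{-1}L'/L$, define
\[
J_j=\E_q\,\frac1{2\pi i}\int_{(2)}\HH(s)A_j(s,\chi)B(1-s,\chibar)\,ds .
\]
Moving to the critical line shows that $2\pi J_0=\E_q\int H(t)|B(\frac12+it,\chi)|^2dt$. We shall find that $J_0\ll T$ for the moduli which we keep. For these moduli, \eqref{res} yields
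\begin{equation}\label{SJ}
S_2=\LL(J_0+2J_1)+o(T\LL),\qquad S_1=\LL J_2+o(T\LL).
\end{equation}
Indeed, replacing $\ell_\chi(t)$ by $\LL$ costs $O(T\log T)$ in either case, by Cauchy's inequality in the case of $S_1$. The two further integrals arising in $S_1$ are integrals of Dirichlet series. They are $O(T)$, because $\frac1{2\pi i}\int\HH(s)n^{-s}ds=n^{-1/2}h(\log n)$ vanishes for $n\ge3$.

To treat the three integrals together we introduce shifts. Let $|a_0|=|a_1|=|a_2|=1$, $\beta=a_0/\LL$ and $\Re u=3$. Let $A(s,\chi)$ be one of the two quotients
\begin{equation}\label{quot}
\frac{L(s+a_1/\LL,\chi)}{L(s+u/\LL,\chi)},\qquad\frac{L(s+a_2/\LL,\chi)}{L(s,\chi)},
\end{equation}
or their product, and set
\[
\JJ=\E_q\,\frac1{2\pi i}\int_{(2)}\HH(s)A(s,\chi)L(1-s+\beta,\chibar)M(1-s,\chibar)\,ds .
\]
Each $J_j$ is recovered from $\JJ$ by Cauchy's formula in the $a_i$ and, when $u$ occurs, by integration against $\widetilde\PP(u)$. All estimates below are uniform in the $a_i$. They grow at most polynomially in $|u|$ and in a similar variable $|v|$. Such factors are absorbed by $\widetilde\PP$, and we omit them.

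\section{Switching the modulus}\label{sec7}

Write
\[
D(s,\chi)=A(s,\chi)L(s-\beta,\chi)=\sum_{m\ge1}\lambda(m)\chi(m)m^{-s}=\prod_pD_p(s,\chi).
\]
With $s'=s-\beta$, the functional equation is
\[
L(1-s',\chibar)=\tau(\chibar)q^{s'-1}(2\pi)^{-s'}\Gamma(s')\big(e^{-\pi is'/2}+\chi(-1)e^{\pi is'/2}\big)L(s',\chi).
\]
The function $\HH(s)(2\pi)^{-s'}\Gamma(s')e^{\mp\pi is'/2}$ is the Mellin transform over $\xi>0$ of $\Psi(\pm\xi)$, where
\[
\Psi(\xi)=|\xi|^{-\beta}\int h(y)e^{(\beta-1/2)y}e(-\xi e^{-y})\,dy .
\]
Put $V(\xi)=e(\xi)\Psi(\xi)$. Apart from the factor $|\xi|^{-\beta}$, both $\Psi$ and $V$ are Schwartz functions whose seminorms are bounded by powers of $T$. Their Mellin transforms over either half-line are therefore $\lesssim|s|^{-A}$ for $1/2\le\Re s\le2$.

For $(n,q)=1$, the first formula in \eqref{Delta} gives
\[
\sumstar_{\chi(\bmod q)}\tau(\chibar)\chi(n)=\sum_{\substack{q=dl\\(d,l)=1}}\mu^2(l)\varphi(d)e\Big(\frac{n\overline l}d\Big).
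\]
Consequently
\begin{equation}\label{Jl}
\JJ=q^{-\beta}\sum_{\substack{q=dl\\(d,l)=1}}\frac{\mu^2(l)\varphi(d)}{\varphi^*(q)}\JJ_l ,
\end{equation}
where
\begin{align}
\JJ_l&=\sum_{(k,q)=1}\frac{\mu_\PP(k)}{qk}\sum_{(m,q)=1}\lambda(|m|)\,e\Big(\frac{m\overline{kl}}d\Big)\Psi\Big(\frac m{qk}\Big)\label{first}\\
&=\sum_{(k,q)=1}\frac{\mu_\PP(k)}{qk}\sum_{(m,q)=1}\lambda(|m|)\,e\Big(\frac{-m\overline d}{kl}\Big)V\Big(\frac m{qk}\Big).\label{second}
\end{align}
Here $m$ takes both signs. The second line follows from the reciprocity law $\overline{kl}/d+\overline d/kl\equiv1/qk\pmod1$. We may assume that $\eps$ is small, and we put $l_0=Q^{\eps/6}$.

\emph{The terms with $l>l_0$.} In \eqref{first}, expand the exponential in characters modulo $d$, apply Mellin inversion, and move to $\Re s=\frac12+\eta$. On this line GRH bounds the sums over $m$ and $k$ by $Q^{O(\eta)}|s|^{O(1)}$. Only the principal character produces poles. These lie near $s=1$, where the sum over $k$ is $\lesssim X$, and the Gauss sum of this character is at most $1$ in modulus. Thus $\varphi(d)\JJ_l\lesssim d^{3/2}Q^{-1/2}+X$. So these terms contribute $\lesssim l_0^{-3/2}+X/Q$ to \eqref{Jl}, which is $o(1)$ for every $q$.

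\emph{The terms with $l\le l_0$.} In \eqref{second}, put $g=(m,k)$, $m=gm'$ and $k=gk'$. Then $(m',k'l)=1$, and
\begin{equation}\label{expand}
e\Big(\frac{-m\overline d}{kl}\Big)=\frac1{\varphi(k'l)}\sum_{\psi(\bmod k'l)}\tau(\psibar)\psi(-m')\psibar(d).
\end{equation}
Let $\mathcal E_l(d)$ be the contribution to $\JJ_l$ of the non-principal $\psi$. We shall show that
\begin{equation}\label{Ebound}
\sum_d|\mathcal E_l(d)|^2\lesssim l^4X^2/Q ,
\end{equation}
where $d$ runs over the integers prime to $l$ for which $q=dl$ satisfies \eqref{range}.

Treat the two signs of $m$ separately, apply Mellin inversion, and move to $\Re s=\frac12+\eta$. No pole is crossed. By Minkowski's inequality we may fix $s$. The series over $m'$ is $D(s,\psi)\prod_{p\mid d}D_p(s,\psi)^{-1}$, multiplied by a bounded factor for each $p\mid g$. Also
\[
q^{s-1}k^{s-1}g^{-s}\tau(\psibar)/\varphi(k'l)\ll Q^{-1/2+O(\eta)}k^{-1}.
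\]
Let $\psi$ be induced by the primitive character $\psi^*$ of conductor $f\mid kl$. Apart from the common factor $q^{s-1}$, the dependence on $d$, including the condition $(d,k)=1$, is through
\[
\overline{\psi^*}(d)\prod_{p\mid d}(1+\kappa_p)=\overline{\psi^*}(d)\sum_{n\mid d}\mu^2(n)\prod_{p\mid n}\kappa_p .
\]
Here $\kappa_p=-1$ if $p\mid k$, and $\kappa_p=D_p(s,\psi^*)^{-1}-1\ll p^{-1/2}$ otherwise. Thus $\prod_{p\mid n}\kappa_p\lesssim((n,k)/n)^{1/2}$. Collecting terms, and using \eqref{lind}, we are led to the sum
\[
\sum_{n\mid d}\ \sum_{f\le Xl}\ \sumstar_{\psi(\bmod f)}C_n(\psi)\psibar(d),
\]
in which $C_n(\psi)$ is independent of $d$. Up to factors $(Q|s|)^{O(\eta)}$,
\[
C_n(\psi)\ll\frac1{\sqrt{Qn}}\sum_{\substack{k\le X\\f\mid kl}}\frac{(n,k)^{1/2}}k\lesssim\frac{l\,(n,f)^{1/2}}{f\sqrt{Qn}} .
\]
Apply Cauchy's inequality over the divisors $n$ of $d$, and then the dual form of the large sieve \cite[Theorem 7.13]{IK}. The left side of \eqref{Ebound} is
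\[
\lesssim(Q+X^2l^2)\frac{l^2}Q\sum_{n\le2Q}\ \sum_{f\le Xl}\frac{(n,f)}{nf}\lesssim\frac{l^4X^2}Q ,
\]
since $X^2\ge Q$. This proves \eqref{Ebound}.

By Minkowski's inequality, \eqref{Ebound} survives the integration over the shifts. Each $q$ has $\lesssim1$ divisors $l$. So the squares of the total contributions of the non-principal characters to $J_j$, summed over $q$, are $\lesssim l_0^5X^2/Q$. These contributions are therefore at most $1$, except for $O(Q^{2\vartheta-1+\eps})$ moduli. We discard those moduli.

\section{Computing the main terms}\label{sec8}

The principal character in \eqref{expand} contributes $\mu(l)c_k(m)/\varphi(l)\varphi(k)$. The sum over $l\le l_0$ in \eqref{Jl} then factors out. With an error $\lesssim1/l_0$, it equals
\[
\frac{\varphi(q)}{\varphi^*(q)}\prod_{p\,\|\,q}\Big(1-\frac1{(p-1)^2}\Big)=\frac q{\varphi(q)} .
\]
Put $\widetilde V(s)=\int_\R V(\xi)|\xi|^{s-1}d\xi$ and $\nu=v/\LL$. By \eqref{Pinv}, the remaining sum over $k$ and $m$ is
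\begin{equation}\label{Mint}
\frac1{(2\pi i)^2}\int_{(3)}\widetilde\PP(v)\int_{(1+2/\LL)}\widetilde V(s)q^{s-1}\mathcal Z(s)\,ds\,dv,
\end{equation}
where
\begin{align*}
\mathcal Z(s)&=\sum_{\substack{k,m\ge1\\(km,q)=1}}\frac{\mu(k)\lambda(m)c_k(m)}{\varphi(k)k^{1+\nu-s}m^s}\\
&=\prod_{p\nmid q}\Big(D_p(s)-p^{s-1-\nu}\Big(D_p(s)-\frac p{p-1}\Big)\Big)=\frac{D(s)}{D(1+\nu)}\zeta(2+\nu-s)E(s).
\end{align*}
Here $D(s)$ and $D_p(s)$ refer to the trivial character. The Euler product $E(s)$ converges absolutely, and is $\lesssim1$, for $3/4\le\Re s\le1+3/\LL$. At $s=1+\nu$ its factors equal $1$ for $p\nmid q$, and $1-1/p$ for $p\mid q$.

Move the $s$-contour in \eqref{Mint} to $\Re s=3/4$, where the integral is $\lesssim Q^{-1/4}$. The poles crossed are those of $D(s)$. They lie inside the circle $s=1+z/\LL$, $|z|=2$. On this circle
\[
E(s)=\frac{\varphi(q)}q\big(1+O(\LL^{-1/2})\big),\qquad\widetilde V(s)=h(0)+O(\LL^{-1}T\log T).
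\]
For the first estimate we compare with the value at $s=1+\nu$, using $\sum_{p\mid q}p^{-1}\log p\ll\log\LL$. For the second, substitute $t=1-e^{-y}$ to write $|\xi|^\beta V(\xi)=\int h_1(t)e(\xi t)\,dt$. By \eqref{hfacts}, $h_1(0)=h(0)$, $\int|h_1|^2\ll T$ and $\int|h_1'|^2\ll T^3$. Hence $\widetilde V(1+\beta)=h(0)$ by Fourier inversion, and the stated error follows from Cauchy's inequality and Plancherel's theorem.

Now replace each zeta function by its polar part. We find that the main term of $\JJ$ is
\begin{equation}\label{Jmain}
\frac T\pi\cdot\frac1{(2\pi i)^2}\int_{(3)}\widetilde\PP(v)\oint_{|z|=2}\frac{e^{z}}{v-z}\cdot e^{-a_0}\frac{v-a_0}{z-a_0}\cdot\mathcal A\,dz\,dv+o(T).
\end{equation}
The two quotients in \eqref{quot} contribute to $\mathcal A$ the respective factors
\[
\frac{(z+u)(v+a_1)}{(v+u)(z+a_1)},\qquad\frac{z(v+a_2)}{v(z+a_2)} .
\]
Applying $-\partial/\partial a_0$, $-\partial/\partial a_1$ and $\partial/\partial a_2$ at the origin turns the three factors containing the shifts into
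\[
\frac{(v+1)z-v}{z^2},\qquad\frac{(z+u)(v-z)}{(u+v)z^2},\qquad\frac1v-\frac1z .
\]
For $J_0$, $J_1$ and $J_2$, the residues at $z=0$ in \eqref{Jmain} are then
\begin{gather*}
K_0=\frac{1+\frac12(u+v)+\frac13uv}{u+v},\qquad K_1=\frac{K_0}v-\frac{\frac12+\frac16u+\frac13v+\frac18uv}{u+v},\\
K_2=-\frac12-\frac1v .
\end{gather*}
Since $u$ and $v$ are integrated against the same function, we may symmetrize. Then $K_0+2K_1$ becomes
\[
\Big(\frac12+\frac1u\Big)\Big(\frac12+\frac1v\Big)+\frac1{12}\Big(1+\frac{uv}{u+v}\Big).
\]
By \eqref{Pinv}, the integrations take $1$ to $1$, $1/u$ to $\int_0^\vartheta\PP$, and $uv/(u+v)$ to $\int_0^\vartheta\PP'^2$. In particular $J_0\ll T$, as required for \eqref{SJ}. We arrive at the same expressions as in \cite{CGG}:
\begin{align*}
S_1&=-\Big(\frac12+\int_0^\vartheta\PP+o(1)\Big)\frac{T\LL}\pi,\\
S_2&=\Big(\Big(\frac12+\int_0^\vartheta\PP\Big)^2+\frac1{12}\Big(1+\int_0^\vartheta\PP'^2\Big)+o(1)\Big)\frac{T\LL}\pi .
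\end{align*}
Following \cite{CGG}, take $\PP(\alpha)=(1-\alpha/\vartheta)(1+\alpha)$ on $[0,\vartheta]$. Then
\[
\frac12+\int_0^\vartheta\PP=\frac{3+3\vartheta+\vartheta^2}6,\qquad1+\int_0^\vartheta\PP'^2=\frac{3+3\vartheta+\vartheta^2}{3\vartheta},
\]
and the constant in $|S_1|^2/S_2$ is $1-(1+\vartheta)^{-3}$. This function and its derivative can be approximated in $L^2[0,\vartheta]$ by an admissible smooth $\PP$ and its derivative. Theorem \ref{thm3} now follows from \eqref{CS}.

\appendix
\section{The rank--trace inequality}

The argument of this appendix is that of \cite{AF}. We give it in a form suited to our weight $H$.

\begin{propositionA}
Let $F\ge0$ be smooth, with compact support in $(-1,1)$ and $\int F=1$. Put $G(\alpha)=\int F(u)F(u+\alpha)\,du$. Uniformly in \eqref{range} and for primitive $\chi$ modulo $q$,
\[
N_0'(T,\chi)\ge(2+o(1))\frac{T\LL}\pi-(1+o(1))\int G(\alpha)|Z_\chi(\alpha)|^2d\alpha .
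\]
\end{propositionA}

\begin{proof}
In $L^2(\R)$ put $v_\gamma(u)=\sqrt{F(u)}\,Q^{i\gamma u}$, and consider the operator
\[
A=\sum_\rho H(\gamma)\,v_\gamma v_{\overline\gamma}^{\,*}.
\]
Its kernel is $\sqrt{F(u)F(v)}\,Z_\chi(u-v)$. Hence $\tr A=Z_\chi(0)$, and the square of its Hilbert--Schmidt norm is $\|A\|^2=\int G|Z_\chi|^2$. Let $A_T$ be the part of the sum with $|\Im\rho|\le T$. Since $\|v_\gamma\|^2\le Q$, the bound \eqref{tail} shows that $A-A_T$ has trace norm $o(1)$.

Write $n=N_0'(T,\chi)$ and $A_T=A'+A''$, where $A'$ comes from the simple critical zeros. For real $\gamma$ we have $\|v_\gamma\|=1$. So $A'$ is positive semi-definite, and its rank and trace are at most $n$.

The operator $A''$ is a sum of Hermitian blocks, one for each multiple critical zero and one for each pair $\rho,1-\overline\rho$ off the line. If there are $b$ blocks, then $n+2b\le N(T,\chi)$. A block of the first kind has rank at most one. A block of the second kind has the form
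\[
vw^*+wv^*=\tfrac12(v+w)(v+w)^*-\tfrac12(v-w)(v-w)^* .
\]
Hence $A''$ has at most $b$ positive eigenvalues.

Let $E_1$ be the orthogonal projection on the positive spectral subspace of $A''$. Let $E_2$ be the orthogonal projection on the sum of that subspace and the range of $A'$. Put $E=E_1+E_2$. Then $\|E\|^2\le4b+n$ and $\tr(A'E)\ge\tr A'$. Also $\tr(A''E)\ge2\tr A''$, because $0\le E\le2$ and $E=2$ on the range of $E_1$. Therefore
\begin{align*}
\|A_T\|^2&\ge2\tr(A_TE)-\|E\|^2\ge4\tr A_T-2\tr A'-4b-n\\
&\ge4\tr A_T-2N(T,\chi)-n .
\end{align*}
By \eqref{trace}, $\tr A_T\sim N(T,\chi)\sim T\LL/\pi$. The proposition follows.
\end{proof}

\end{document}
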